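\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\trace}{trace}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sn}{sn}
\numberwithin{equation}{section}

\begin{document}

\title[CMC biharmonic surfaces of non-constant curvature]
{Constant mean curvature biharmonic surfaces of non-constant curvature in spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a proper-biharmonic surface in a unit sphere with constant mean curvature $|H|<1$ need not have constant Gaussian curvature, even if it is compact. We obtain compact examples of every odd genus in $\mathbb{S}^{13}$, among them embedded tori which are neither flat nor pseudo-umbilical, and complete examples without local Killing vector fields. We also find all values of $|H|$ that occur for non-flat surfaces invariant under a one-parameter group of rotations.
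\end{abstract}

\maketitle

\section{Introduction}

A map $\phi:(M,g)\to(N,g_N)$ between Riemannian manifolds is called \textit{biharmonic} when it is a critical point of
$$
E_2(\phi)=\frac12\int_M|\tau(\phi)|^2\,v_g,
$$
where $\tau(\phi)$ denotes the tension field. By the first variation formula of Jiang \cite{J}, this amounts to
$$
\Delta^\phi\tau(\phi)+\trace R^N(d\phi,\tau(\phi))d\phi=0,
$$
with $\Delta^\phi$ the rough Laplacian. Minimal submanifolds solve this equation trivially, and the remaining biharmonic submanifolds are called \textit{proper-biharmonic}.

In Euclidean spaces there are no proper-biharmonic hypersurfaces (see \cite{FHY} and the references therein) and, by a recent preprint of Wang \cite{W}, no proper-biharmonic surfaces. In spheres there are many examples, and Balmu\c{s}, Montaldo and Oniciuc \cite{BMO} conjectured that all of them have constant mean curvature (CMC). For recent work on surfaces in $\mathbb{S}^4$ we refer to \cite{AMOS}. We do not address this conjecture. Our concern is the classification of the CMC surfaces themselves.

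The mean curvature of a CMC proper-biharmonic surface in $\mathbb{S}^n$ lies in $(0,1]$, and it equals $1$ exactly for the minimal surfaces of a hypersphere of radius $1/\sqrt2$ (see \cite{BMO}). Balmu\c{s} and Oniciuc \cite{BO} proved that only this case occurs in $\mathbb{S}^4$, whereas Sasahara \cite{S} found a flat torus with $|H|<1$ in $\mathbb{S}^5$. Building on the work of Miyata \cite{Mi}, Loubeau and Oniciuc \cite{LO2} described the surfaces with $|H|<1$ and constant Gaussian curvature. These are either flat, and then every value in $(0,1)$ occurs, or diagonal sums of two Bor\r{u}vka spheres. The same authors showed in \cite{LO1} that a compact CMC proper-biharmonic surface of non-negative curvature is flat or pseudo-umbilical.

As far as we know, no other examples with $|H|<1$ have appeared, and these results leave the following questions open. Must such a surface have constant Gaussian curvature, at least when it is compact? Can it have genus greater than one? Is it always flat or pseudo-umbilical?

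We answer all three questions. In Section $2$ we recall how CMC biharmonic immersions are related to pairs of eigenmaps. In Section $3$ we associate a CMC proper-biharmonic submanifold to every minimal Legendrian submanifold of a sphere, and we deform it when the latter lies in a suitable quadric. In Section $4$ this gives compact surfaces of non-constant curvature and of every odd genus in $\mathbb{S}^{13}$, as well as embedded non-flat tori with no pseudo-umbilical points. In Section $5$ we construct complete surfaces with no local Killing vector fields and with mean curvature
\begin{equation}\label{eq:hab}
h_{a,b}=\frac{b(b+1)-a(a+1)}{b(b+1)+a(a+1)},
\end{equation}
for any integers $1\leq a<b$. In Section $6$ we prove that these are precisely the values in $(0,1)$ taken by non-flat surfaces invariant under a one-parameter group of rotations.

\medskip
\noindent\textbf{Conventions.} Manifolds are smooth and connected. The sphere $\mathbb{S}^n$ has radius $1$ and metric $g_0$. We write $\Delta=-\Div\grad$ and apply it componentwise to vector valued maps. Elements of $\mathbb{C}^{m+1}$ are columns, and $*$ denotes the conjugate transpose.

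\section{Preliminaries}

\subsection{Biharmonic submanifolds in spheres}
Let $\phi:M^m\to\mathbb{S}^n\subset\mathbb{R}^{n+1}$ be an isometric immersion with mean curvature vector field $H$ and shape operator $A$. It is \textit{pseudo-umbilical} at the points where $A_H$ is a multiple of the identity. We have
\begin{equation}\label{eq:beltrami}
\Delta\phi=m(\phi-H),\qquad \langle A_HX,Y\rangle=-\langle dH(X),d\phi(Y)\rangle,
\end{equation}
and the biharmonic equation reads $\Delta^\phi H=mH$.

Since $\langle dH,\phi\rangle=-\langle H,d\phi\rangle=0$, the field $\Delta^\phi H$ is the component of $\Delta H$ orthogonal to $\phi$. Applying $\Delta$ to $\langle H,\phi\rangle=0$ and using \eqref{eq:beltrami}, we get $\langle\Delta H,\phi\rangle=-m|H|^2$. Therefore $\phi$ is biharmonic if and only if
\begin{equation}\label{eq:bih}
\Delta H=m(H-|H|^2\phi)
\end{equation}
(see \cite{CMO}).

\subsection{Pairs of eigenmaps}
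An \textit{eigenmap} with eigenvalue $\lambda$ is a map $f:(M^m,g)\to\mathbb{S}^n$ such that $\Delta f=\lambda f$. It satisfies $|df|^2=\lambda$, so the tensor field $f^*g_0-\frac{\lambda}{m}g$ is trace-free.

The next two statements are forms of the known relation between CMC biharmonic immersions and immersions of $2$-type (see \cite{BMO,LO2}). We include their short proofs.

\begin{proposition}\label{prop:split}
If $\phi:M^m\to\mathbb{S}^n$ is biharmonic and $|H|=h\in(0,1)$ is constant, then $f_\pm=\frac{1}{\sqrt2}(\phi\pm H/h)$ are eigenmaps with eigenvalues $m(1\mp h)$.
\end{proposition}

\begin{proof}
Clearly $|f_\pm|=1$. From \eqref{eq:beltrami} and \eqref{eq:bih},
$$
\Delta(\phi\pm H/h)=m(\phi-H)\pm m(H/h-h\phi)=m(1\mp h)(\phi\pm H/h).\qedhere
$$
\end{proof}

\begin{proposition}\label{prop:sum}
Let $f_i:(M^m,g)\to\mathbb{S}^{n_i}$, $i=1,2$, be eigenmaps with eigenvalues $0<\lambda_1<\lambda_2$, and assume that
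$$
f_1^*g_0=\frac{\lambda_1}{m}g+\sigma,\qquad f_2^*g_0=\frac{\lambda_2}{m}g-\sigma
$$
for a symmetric tensor field $\sigma$. Then $\phi=\frac{1}{\sqrt2}(f_1,f_2)$ is a proper-biharmonic isometric immersion of $(M,G)$ into $\mathbb{S}^{n_1+n_2+1}$, where $G=\frac{\lambda_1+\lambda_2}{2m}g$. Moreover,
\begin{equation}\label{eq:AH}
|H|=h=\frac{\lambda_2-\lambda_1}{\lambda_2+\lambda_1},\qquad G(A_H\cdot,\cdot)=h^2G-h\sigma .
\end{equation}
In particular, $\phi$ is pseudo-umbilical exactly at the zeros of $\sigma$.
\end{proposition}

\begin{proof}
The metric induced by $\phi$ is $G$. With respect to it, $f_1$ and $f_2$ have eigenvalues $m(1-h)$ and $m(1+h)$. Hence \eqref{eq:beltrami} gives $H=\frac{h}{\sqrt2}(f_1,-f_2)$, and then
$$
\Delta H=\frac{mh}{\sqrt2}\big((1-h)f_1,-(1+h)f_2\big)=m(H-h^2\phi),
$$
which is \eqref{eq:bih}. Finally,
$$
-\langle dH,d\phi\rangle=\frac h2(f_2^*g_0-f_1^*g_0)=h^2G-h\sigma,
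$$
and $\sigma$ is trace-free.
\end{proof}

Thus we have to find metrics of non-constant curvature that carry eigenmaps for two different eigenvalues, with opposite defects $\pm\sigma$.

\section{Biharmonic submanifolds associated to minimal Legendrian submanifolds}

An isometric immersion $z:(M^m,g)\to\mathbb{S}^{2m+1}\subset\mathbb{C}^{m+1}$ is \textit{Legendrian} if $z^*dz=0$. Write $z_X=dz(X)$, and let $\{e_i\}$ be a local orthonormal frame. Differentiating $z^*dz=0$, we see that the products $z_X^*z_Y$ are real. Hence $\{z,z_{e_1},\ldots,z_{e_m}\}$ is a unitary basis of $\mathbb{C}^{m+1}$, that is,
\begin{equation}\label{eq:unitary}
zz^*+\sum_{i=1}^m z_{e_i}z_{e_i}^*=I .
\end{equation}
The immersion is minimal if and only if $\Delta z=mz$.

We endow complex matrices with the inner product $\operatorname{Re}\trace(B^*C)$, and consider the trace-free Hermitian matrix
$$
\Pi=zz^*-\frac{1}{m+1}I .
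$$
That $\Pi$ provides a second eigenmap is a result of Ros \cite{R} on minimal totally real submanifolds of complex projective spaces.

\begin{lemma}\label{lem:Pi}
If $z$ is minimal and Legendrian, then $\Delta\Pi=2(m+1)\Pi$ and, for every tangent vector $X$,
$$
\Pi^2=\frac{m-1}{m+1}zz^*+\frac{1}{(m+1)^2}I,\qquad (d\Pi(X))^2=z_Xz_X^*+|X|^2zz^* .
$$
\end{lemma}

\begin{proof}
By \eqref{eq:unitary},
$$
\Delta(zz^*)=2m\,zz^*-2\sum_i z_{e_i}z_{e_i}^*=2(m+1)zz^*-2I .
$$
The other two formulas follow from $d\Pi(X)=z_Xz^*+zz_X^*$, $z^*z=1$ and $z^*z_X=0$.
\end{proof}

We now combine $z$ and $\Pi$, after multiplying them by square roots of positive matrices in the manner of do Carmo and Wallach \cite{dCW}.

\begin{theorem}\label{thm:leg}
Let $z:(M^m,g)\to\mathbb{S}^{2m+1}$ be a minimal Legendrian immersion. Let $N$ be a trace-free Hermitian matrix, possibly zero, such that $z^*Nz=0$ on $M$, and put $\sigma_N(X,Y)=\operatorname{Re}(z_X^*Nz_Y)$. For every real $t$ with $|t|\,\|N\|<1$, where $\|N\|$ is the operator norm, the map
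$$
\phi_t=\frac{1}{\sqrt2}\left((I+tN)^{1/2}z,\ \sqrt{\frac{m+1}{m}}\Big(I-\frac{mt}{m+1}N\Big)^{1/2}\Pi\right)
$$
is a proper-biharmonic isometric immersion of $(M,G)$ into $\mathbb{S}^{m^2+4m+1}$, where $G=\frac{3m+2}{2m}g$. It satisfies
$$
|H|=h=\frac{m+2}{3m+2},\qquad G(A_H\cdot,\cdot)=h^2G-ht\,\sigma_N .
$$
If $z$ is an embedding, so is $\phi_t$.
\end{theorem}

\begin{proof}
Write $\phi_t=\frac1{\sqrt2}(f_1,f_2)$ and $t'=\frac{mt}{m+1}$. The map $f_1$ takes values in a real vector space of dimension $2m+2$. The map $f_2$ takes values in a fixed linear image of the space of trace-free Hermitian matrices, of real dimension $m^2+2m$. Since $f_1$ and $f_2$ are constant linear images of $z$ and $\Pi$, we have $\Delta f_1=mf_1$ and $\Delta f_2=2(m+1)f_2$.

For the first map,
$$
|f_1|^2=1+t\,z^*Nz=1,\qquad f_1^*g_0=g+t\sigma_N .
$$
For the second, Lemma \ref{lem:Pi} and the hypotheses on $N$ give
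$$
\trace\Pi^2=\frac{m}{m+1},\qquad \trace(N\Pi^2)=0,
$$
$$
\trace(d\Pi(X))^2=2|X|^2,\qquad \trace\big(N(d\Pi(X))^2\big)=\sigma_N(X,X).
$$
It follows that
$$
|f_2|^2=\frac{m+1}{m}\trace\big((I-t'N)\Pi^2\big)=1
$$
and
$$
f_2^*g_0=\frac{m+1}{m}(2g-t'\sigma_N)=\frac{2(m+1)}{m}g-t\sigma_N .
$$
So Proposition \ref{prop:sum} applies with $\lambda_1=m$, $\lambda_2=2(m+1)$ and $\sigma=t\sigma_N$. The last assertion holds because $(I+tN)^{1/2}$ is invertible.
\end{proof}

\section{Compact CMC proper-biharmonic surfaces in $\mathbb{S}^{13}$}

For $m=2$, Theorem \ref{thm:leg} produces surfaces in $\mathbb{S}^{13}$ with $|H|=\frac12$ and induced metric $2g$. We first apply it to one of the minimal Legendrian tori that appear in the work of Haskins \cite{Ha}, Joyce \cite{Jo} and Mironov \cite{Mir}. The properties we need are checked in the proof.

Let $N=\diag(1,2,-3)$ and let $r(s)$ be an arc length parametrization of the smooth closed curve
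$$
\mathcal{C}=\{r\in\mathbb{S}^2\subset\mathbb{R}^3:\ r_1^2+2r_2^2=3r_3^2,\ r_3>0\}.
$$
On the torus $T^2=\mathcal{C}\times\mathbb{R}/2\pi\mathbb{Z}$ define
\begin{equation}\label{eq:torus}
z(s,y)=\exp(\mathrm{i}yN)\,r(s)=\big(r_1e^{\mathrm{i}y},\,r_2e^{2\mathrm{i}y},\,r_3e^{-3\mathrm{i}y}\big),
\end{equation}
and put $w(s)=|Nr(s)|$.

\begin{theorem}\label{thm:torus}
For $|t|<\frac13$, the map $\phi_t$ associated to \eqref{eq:torus} and $N$ is a proper-biharmonic embedding of $T^2$ into $\mathbb{S}^{13}$ with $|H|=\frac12$. Its induced metric $2(ds^2+w^2dy^2)$ has non-constant Gaussian curvature, and
\begin{equation}\label{eq:normAH}
|A_H|^2=\frac18+\frac{9t^2}{2w^4}.
\end{equation}
If $t\neq0$, the torus has no pseudo-umbilical points and $|A_H|$ is not constant.
\end{theorem}

\begin{proof}
From $\langle r,r\rangle=1$ and $\langle Nr,r\rangle=0$ we see that $\{r,r',e\}$, with $e=Nr/w$, is an orthonormal basis of $\mathbb{R}^3$. Since
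$$
z_s=\exp(\mathrm{i}yN)r',\qquad z_y=\mathrm{i}w\exp(\mathrm{i}yN)e,
$$
the map $z$ is a Legendrian immersion with induced metric $g=ds^2+w^2dy^2$, and $z^*Nz=0$.

To check minimality, put $\nu=\langle Ne,e\rangle$. As $N$ is trace-free, $\langle Nr',r'\rangle=-\nu$. Differentiating $\langle r',Nr\rangle=0$ we obtain $\langle r'',e\rangle=\nu/w$. Therefore
$$
r''=-r+\frac{\nu}{w}e,\qquad N^2r=w^2r+ww'r'+w\nu e,
$$
and
$$
\Delta z=-\exp(\mathrm{i}yN)\Big(r''+\frac{w'}{w}r'-\frac{1}{w^2}N^2r\Big)=2z .
$$

Next, suppose that $z(s,y)=z(\tilde s,\tilde y)$ with $y\not\equiv\tilde y \pmod{2\pi}$. Since $r_3>0$, the number $\zeta=e^{\mathrm{i}(y-\tilde y)}$ is a primitive cube root of unity. Neither $\zeta$ nor $\zeta^2$ is real, so $r_1(s)=r_2(s)=0$, which is impossible on $\mathcal{C}$. Hence $z$ is an embedding, and Theorem \ref{thm:leg} applies.

We have $w^2=3$ where $r_2=0$, and $w^2=6$ where $r_1=0$. The curvature of $g$ is $-w''/w$. If it were constant, integrating $w''$ over $\mathcal{C}$ would show that it vanishes, and the periodic function $w$ would be constant. So the curvature is not constant.

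Finally, $N^3=7N-6I$ gives $\sigma_N(\partial_y,\partial_y)=\langle N^3r,r\rangle=-6$, while $\sigma_N(\partial_s,\partial_y)=0$. Since $\sigma_N$ is trace-free, its squared norm with respect to $G=2g$ is $18/w^4$. The formula for $A_H$ in Theorem \ref{thm:leg} now yields \eqref{eq:normAH} and the last assertion.
\end{proof}

In higher genus we use the theorem of Haskins and Kapouleas \cite{HK}: for every odd $\gamma\geq3$, there is a minimal Legendrian immersion of a compact orientable surface of genus $\gamma$ into $\mathbb{S}^5$.

\begin{theorem}\label{thm:genus}
For every odd positive integer $\gamma$, there is a compact orientable proper-biharmonic surface of genus $\gamma$ immersed in $\mathbb{S}^{13}$, with $|H|=\frac12$ and non-constant Gaussian curvature.
\end{theorem}

\begin{proof}
The case $\gamma=1$ is Theorem \ref{thm:torus}. For $\gamma\geq3$, apply Theorem \ref{thm:leg} with $N=0$ to a surface of Haskins and Kapouleas. If the curvature were constant, it would be negative by the Gauss--Bonnet formula. But Bryant \cite{Br} proved that spheres contain no minimal surfaces of constant negative curvature.
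\end{proof}

\begin{remark}
Theorem \ref{thm:torus} shows that the sign condition on the curvature cannot be removed from the alternative ``flat or pseudo-umbilical'' of \cite{LO1}. It also gives a continuous family of CMC proper-biharmonic isometric embeddings of one and the same Riemannian torus. By \eqref{eq:normAH}, those with $0\leq t<\frac13$ are pairwise non-congruent.
\end{remark}

\section{Complete CMC proper-biharmonic surfaces without Killing vector fields}

To reach other values of the mean curvature we separate variables. For $k\in[0,1)$ let $p_k(x)=k^2\sn^2(x,k)$, where $\sn$ is the Jacobi elliptic function. We shall use the following classical properties of the Lam\'e equation
\begin{equation}\label{eq:lame}
-\psi''+\lambda p_k\psi=E\psi,\qquad \lambda=s(s+1),
\end{equation}
where from now on $s$ is a positive integer.

\begin{lemma}\label{lem:lame}
There are numbers $E_0\leq E_1\leq\cdots\leq E_{2s}<2\lambda$, with $E_{2j}<E_{2j+1}$ for $0\leq j<s$, and functions $\gamma_j(x)\in[E_{2j-1},E_{2j}]$, $1\leq j\leq s$, such that:
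\begin{enumerate}
\item $2\sum_{j=1}^s\gamma_j=\sum_{i=0}^{2s}E_i-\lambda p_k$;
\item if $E\in(E_{2j},E_{2j+1})$ for some $0\leq j<s$, or $E>E_{2s}$, then \eqref{eq:lame} has a solution $\psi:\mathbb{R}\to\mathbb{C}$ with $|\psi|^2=\prod_{j=1}^s|E-\gamma_j|$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $k=0$ take $E_0=0$ and $E_{2j-1}=E_{2j}=\gamma_j=j^2$, and let $\psi$ be a multiple of $\exp(\mathrm{i}\sqrt{E}x)$.

Let $k>0$. By a theorem of Ince \cite{I}, the spectrum of the periodic operator in \eqref{eq:lame} has its first $s$ gaps open and all the others closed. Let the $E_i$ be the endpoints of the bands, and let $\gamma_j(x)$ be the Dirichlet eigenvalue in the closure of the $j$-th gap, for the period interval starting at $x$. Then (1) is the trace formula for finite-gap potentials, and (2) is the formula for the product of the two conjugate Floquet solutions (see \cite[Chapter 1]{GH}).

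It remains to bound $E_{2s}$. The potential has period $L\geq\pi$, and $E_{2s}$ is the $(2s+1)$-th eigenvalue of the operator on a circle of length $2L$. The min-max principle gives $E_{2s}\leq(s\pi/L)^2+\lambda k^2<2\lambda$.
\end{proof}

For $k,l\in[0,1)$ consider on $\mathbb{R}^2$ the complete, real analytic, doubly periodic metric
$$
g_{k,l}=\rho\,(dx^2+dy^2),\qquad \rho=4-p_k(x)-p_l(y).
$$

\begin{proposition}\label{prop:eigen}
For every positive integer $s$ and every real $\delta$ sufficiently close to $0$, there is an eigenmap $f:(\mathbb{R}^2,g_{k,l})\to\mathbb{S}^{8s+3}$ with eigenvalue $\lambda=s(s+1)$ such that
$$
f^*g_0=\frac{\lambda}{2}g_{k,l}+\delta(dx^2-dy^2).
$$
If $l=0$, then $f$ can be chosen so that $f_y=Bf$ for a constant skew-symmetric matrix $B$.
\end{proposition}

\begin{proof}
Let $E_i$, $\gamma_j(x)$ and $\tilde E_i$, $\tilde\gamma_j(y)$ be the data of Lemma \ref{lem:lame} for $k$ and $l$, respectively. Put
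$$
I_j=(E_{2j},E_{2j+1}),\qquad I_{2s-j}=(4\lambda-\tilde E_{2j+1},\,4\lambda-\tilde E_{2j}),\qquad 0\leq j<s,
$$
and $I_s=(E_{2s},\,4\lambda-\tilde E_{2s})$. Since $E_{2s}+\tilde E_{2s}<4\lambda$, the intervals $I_0,\ldots,I_{2s}$ are non-empty, disjoint and listed from left to right. Choose $t_j\in I_j$ so that $\sum_jt_j$ exceeds the sum of the midpoints of the intervals by $\delta$. This means that
\begin{equation}\label{eq:sumt}
\sum_{j=0}^{2s}t_j=\delta+2\lambda(2s+1)+\frac12\sum_iE_i-\frac12\sum_i\tilde E_i .
\end{equation}

Consider the monic polynomials in $E$
$$
W(E)=\prod_{j=0}^{2s}(E-t_j),\qquad Q(E)=\prod_{j=1}^s\big(E-\gamma_j(x)\big)\big(E-4\lambda+\tilde\gamma_j(y)\big).
$$
For every $(x,y)$ there is exactly one root of $Q$ between two consecutive $t_j$, so $Q(t_j)/W'(t_j)>0$. The first two terms of the expansion of $Q/W$ at infinity give
\begin{equation}\label{eq:lagrange}
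\sum_j\frac{Q(t_j)}{W'(t_j)}=1,\qquad \sum_j\frac{t_jQ(t_j)}{W'(t_j)}=\sum_jt_j-\sum_j\gamma_j-4s\lambda+\sum_j\tilde\gamma_j .
\end{equation}
By \eqref{eq:sumt} and Lemma \ref{lem:lame}(1), the second sum equals
\begin{equation}\label{eq:second}
\delta+2\lambda+\frac\lambda2p_k(x)-\frac\lambda2p_l(y).
\end{equation}

Both $t_j$, for the modulus $k$, and $4\lambda-t_j$, for the modulus $l$, satisfy the hypothesis of Lemma \ref{lem:lame}(2). So we can choose $\psi_j(x)$ and $\chi_j(y)$, with values in $\mathbb{C}=\mathbb{R}^2$, such that
$$
-\psi_j''+\lambda p_k\psi_j=t_j\psi_j,\qquad -\chi_j''+\lambda p_l\chi_j=(4\lambda-t_j)\chi_j
$$
and, after multiplying $\psi_j$ by a constant,
$$
|\psi_j|^2|\chi_j|^2=\frac{Q(t_j)}{W'(t_j)} .
$$
Using real tensor products, define
$$
f=(\psi_0\otimes\chi_0,\ldots,\psi_{2s}\otimes\chi_{2s}):\mathbb{R}^2\to(\mathbb{R}^2\otimes\mathbb{R}^2)^{2s+1}=\mathbb{R}^{8s+4}.
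$$
Then $|f|^2=1$ by \eqref{eq:lagrange}, and $-f_{xx}-f_{yy}=\lambda\rho f$. Hence $f$ is an eigenmap with eigenvalue $\lambda$.

We now compute $f^*g_0$. First,
$$
\langle f_x,f_y\rangle=\frac14\sum_j(|\psi_j|^2)'(|\chi_j|^2)'=\frac14\,\partial_x\partial_y|f|^2=0 .
$$
Next, $|\psi_j'|^2=\frac12(|\psi_j|^2)''+(t_j-\lambda p_k)|\psi_j|^2$. Multiplying by $|\chi_j|^2$, summing and using \eqref{eq:second}, we get
$$
|f_x|^2=\sum_j\frac{t_jQ(t_j)}{W'(t_j)}-\lambda p_k=\frac\lambda2\rho+\delta .
$$
Since $|f_x|^2+|f_y|^2=\lambda\rho$, we also have $|f_y|^2=\frac\lambda2\rho-\delta$.

If $l=0$, each $\chi_j$ is a multiple of $\exp(\mathrm{i}\sqrt{4\lambda-t_j}\,y)$, which gives the last assertion.
\end{proof}

\begin{lemma}\label{lem:killing}
If $k>0$, the curvature of $g_{k,l}$ is not constant. If also $l>0$, then $g_{k,l}$ has no non-zero Killing vector field on any open set.
\end{lemma}

\begin{proof}
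The metric descends to a torus, so constant curvature would have to be zero. The periodic function $\log\rho$ would then be harmonic, hence constant, which is false for $k>0$.

A local Killing vector field on a simply connected analytic manifold extends globally \cite{N}, and here the extension is complete. Its flow consists of conformal maps $\zeta\mapsto\alpha\zeta+\beta$ of $\mathbb{C}$, and $|\alpha|=1$ because $2<\rho\leq4$. The field therefore generates translations, or rotations about a point. In the second case, subtracting its translate by a period produces a non-zero constant Killing field. So in both cases $c_1p_k'(x)+c_2p_l'(y)=0$ for some constants $(c_1,c_2)\neq(0,0)$. This is impossible when $k,l>0$.
\end{proof}

\begin{theorem}\label{thm:liouville}
Let $1\leq a<b$ be integers and $k,l\in(0,1)$. The plane, with a constant multiple of the complete metric $g_{k,l}$, has a proper-biharmonic isometric immersion into $\mathbb{S}^{8(a+b)+7}$ with constant mean curvature $h_{a,b}$. This metric has no non-zero local Killing vector fields. The immersion can be chosen to be pseudo-umbilical everywhere, or nowhere.
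\end{theorem}

\begin{proof}
Take $f_1$ and $f_2$ from Proposition \ref{prop:eigen}, with parameters $(a,\delta)$ and $(b,-\delta)$ in place of $(s,\delta)$. Then apply Proposition \ref{prop:sum} with $\sigma=\delta(dx^2-dy^2)$, and Lemma \ref{lem:killing}. The two alternatives correspond to $\delta=0$ and $\delta\neq0$.
\end{proof}

For $\delta=0$, Proposition \ref{prop:eigen} and Takahashi's theorem also give the following statement about minimal surfaces.

\begin{corollary}
For every positive integer $s$, the surface $(\mathbb{R}^2,g_{k,l})$ has a minimal isometric immersion into the $(8s+3)$-dimensional sphere of radius $\sqrt{2/(s(s+1))}$.
\end{corollary}

\section{The mean curvature of invariant CMC proper-biharmonic surfaces}

We say that an immersion $\phi:M^2\to\mathbb{S}^n$ is \textit{invariant} if $d\phi(Y)=B\phi$ for a non-zero vector field $Y$ on $M$ and a constant skew-symmetric matrix $B$. We shall prove that the numbers \eqref{eq:hab} are the only mean curvatures in $(0,1)$ of non-flat surfaces of this kind. No completeness is assumed.

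The proof uses the link between the Neumann system and the stationary KdV equations, for which we refer to Moser \cite{Mo}. The following lemma collects what we need from that theory.

\begin{lemma}\label{lem:kdv}
Let $V$ be a non-constant smooth function on an interval, and let $\psi_0,\ldots,\psi_d$ be solutions of $-\psi_j''+V\psi_j=a_j\psi_j$, with values in Euclidean spaces and with $a_j\in\mathbb{R}$, such that $\sum_j|\psi_j|^2=1$. Then $V$ extends to a meromorphic function on $\mathbb{C}$ having at least one pole. At each pole $u_0$ its leading term is $s(s+1)(u-u_0)^{-2}$, for some positive integer $s$.
\end{lemma}

\begin{proof}
The function $\eta_j=|\psi_j|^2$ satisfies $\eta_j'''+4(a_j-V)\eta_j'-2V'\eta_j=0$. Consider the polynomial in $E$
$$
R=\sum_j\eta_j\prod_{i\neq j}(E-a_i)=\sum_{j=0}^dr_jE^{d-j},\qquad r_0=1.
$$
Then
$$
R'''+4(E-V)R'-2V'R=4\prod_i(E-a_i)\sum_j\eta_j'=0 .
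$$
With $r_{d+1}=0$, this is the Lenard recursion
\begin{equation}\label{eq:lenard}
4r_{j+1}'=-r_j'''+4Vr_j'+2V'r_j,\qquad 0\leq j\leq d .
\end{equation}
Consequently each $r_j$ is a polynomial in $V$ and its derivatives, with constant coefficients, which equals a positive multiple of $V^j$ plus terms of total degree less than $j$ (see \cite[Chapter 1]{GH}). The relation $r_{d+1}=0$ is a stationary KdV equation. By a theorem of Segal and Wilson \cite[Section 6]{SW}, every solution of such an equation extends meromorphically to $\mathbb{C}$.

Suppose that $V$ is entire. The relation $r_{d+1}=0$ expresses $V^{d+1}$ as a differential polynomial in $V$ of total degree at most $d$. By Clunie's lemma \cite[Lemma 3.3]{Hay}, $V$ cannot be transcendental, and comparing degrees shows that it cannot be a non-constant polynomial. Hence $V$ has a pole $u_0$. Let $C(u-u_0)^{-\nu}$ be the leading term there.

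We follow the pole orders through \eqref{eq:lenard}. If $\nu>2$, the last two terms dominate, and $r_j$ has a pole of order $j\nu$ for every $j$. If $\nu=1$, then $r_1$ has a simple pole, the third derivative dominates afterwards, and $r_j$ has a pole of order $2j-1$ for every $j\geq1$. Both cases contradict $r_{d+1}=0$, so $\nu=2$.

Now $r_j$ has a pole of order at most $2j$, and the coefficient $c_j$ of $(u-u_0)^{-2j}$ satisfies
$$
(2j+2)c_{j+1}=(2j+1)\big(C-j(j+1)\big)c_j,\qquad c_0=1.
$$
Since $c_{d+1}=0$ and $C\neq0$, we conclude that $C=s(s+1)$ for a positive integer $s$.
\end{proof}

\begin{theorem}\label{thm:values}
For $h\in(0,1)$, the following are equivalent:
\begin{enumerate}
\item some sphere contains a non-flat invariant proper-biharmonic surface with $|H|=h$;
\item some sphere contains a complete invariant proper-biharmonic surface with $|H|=h$ and non-constant Gaussian curvature;
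\item $h=h_{a,b}$ for some integers $1\leq a<b$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (3) and repeat the construction of Theorem \ref{thm:liouville} with $k>0$ and $l=0$. The immersion is invariant by the last assertion of Proposition \ref{prop:eigen}, and its curvature is not constant by Lemma \ref{lem:killing}. This gives (2), which clearly implies (1).

Assume (1). The field $Y$ is Killing, so its zeros are isolated. Near a point where neither $Y$ nor the curvature vanishes, choose isothermal coordinates $(u,v)$ with $Y=\partial_v$. The metric is $\rho(u)(du^2+dv^2)$, with $\rho$ non-constant.

The flow of $Y$ acts on both $\phi$ and $H$ by $\exp(vB)$. Hence the eigenmaps of Proposition \ref{prop:split} have the form $f_\pm=\exp(vB)\psi_\pm(u)$, where
$$
|\psi_\pm|=1,\qquad -\psi_\pm''-2(1\mp h)\rho\,\psi_\pm=B^2\psi_\pm .
$$
Decomposing $\psi_\pm$ along the mutually orthogonal eigenspaces of $B^2$, we see that Lemma \ref{lem:kdv} applies to both functions $V_\pm=-2(1\mp h)\rho$. They are proportional, so they have a common pole. Comparing their leading coefficients there, we find positive integers $a$ and $b$ such that
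$$
\frac{1+h}{1-h}=\frac{b(b+1)}{a(a+1)} .
$$
Since $h>0$ we have $a<b$, and $h=h_{a,b}$.
\end{proof}

\begin{remark}
The numbers $h_{a,b}$ are also the mean curvatures of the diagonal sums of Bor\r{u}vka spheres described in \cite{LO2}. Thus, among invariant surfaces, every value taken by a non-flat example is taken both by a round example and by one of non-constant curvature. Our compact examples all have $|H|=h_{1,2}=\frac12$. We do not know whether compact examples of non-constant curvature exist for the other values, or in genus zero.
\end{remark}

\end{document}
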